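# The Tannaka group of the simple GL(n|n)-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulo modules of superdimension zero, tensor products of simple GL(n|n)-modules are governed by a pro-reductive group $H_n$. Heidersdorf and Weissauer conjectured its structure. We disprove their conjecture for every $n\ge4$ and determine the connected derived group of $H_n$ for every $n$. We also prove that the "exceptional cases" they left open do not occur. The relations missing from the conjecture come from the transfer map of a splitting subgroup, applied on the other side of a Howe dual pair.

## 1. Introduction

We work over $\mathbb C$. For integers $\lambda_1\ge\dots\ge\lambda_n$, let $X_\lambda$ be the simple $GL(n|n)$-module with an even highest weight vector of weight
$$(\lambda_1,\dots,\lambda_n\mid-\lambda_n,\dots,-\lambda_1).$$
It has positive superdimension. Up to parity, these are all the simple modules of nonzero superdimension.

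Let $\mathcal T_n$ be the category of direct summands of finite sums of tensor products of the $X_\lambda$. A module is *negligible* if all its indecomposable summands have superdimension zero. The semisimplification $\overline{\mathcal T}_n$ is equivalent to $\operatorname{Rep}H_n$ for a pro-reductive group $H_n$ (see §3). We use the following notation.

- $G_n$ is the derived subgroup of the identity component $H_n^0$.
- $V_\lambda$ is the irreducible $H_n$-module given by $X_\lambda$, and $G_\lambda$ is the image of $G_n$ in $GL(V_\lambda)$.
- $B=X_{(1,\dots,1)}$ is the Berezinian. Tensoring with $B^t$ replaces $\lambda$ by its *translate* $\lambda+(t,\dots,t)$.
- $X_{\lambda^\vee}$ is the dual of $X_\lambda$. Write $\lambda\sim\mu$ if $\mu$ is a translate of $\lambda$ or of $\lambda^\vee$. Call $\lambda$ *self-dual* if $\lambda^\vee$ is a translate of $\lambda$.
- If $\lambda$ is not self-dual, put $\mathrm{Cl}(V_\lambda)=SL(V_\lambda)$. Otherwise $\mathrm{Cl}(V_\lambda)$ is $SO(V_\lambda)$ or $Sp(V_\lambda)$, according to the symmetry of the pairing $V_\lambda\otimes V_\lambda\to B^t$.

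### Previous results

Tensor products for $n=2$ are computed in [HW4]. For general $n$, the conjecture of Heidersdorf and Weissauer [HW2, Conjecture 1.4] describes $H_n$, and in particular predicts
$$G_n=\prod_{\lambda/\sim}\mathrm{Cl}(V_\lambda).\tag{1}$$

Their Theorem 1.8 asserts that $G_n=\prod_{\lambda/\sim}G_\lambda$, with $G_\lambda=\mathrm{Cl}(V_\lambda)$ apart from possible *exceptional* self-dual weights. For those, $V_\lambda$ would be reducible under $G_n$. They conjectured that there are no exceptional weights and that $B$ generates the Picard group of $\overline{\mathcal T}_n$. The sequel [HW3] reduces $GL(m|n)$ to $GL(n|n)$ and records $(3,2,1,0)$ as the smallest undecided weight.

### New results

Assume $n\ge2$. For $k\ge1$, put $S^k=X_{(k,0,\dots,0)}$ and $U_k=V_{(k,0,\dots,0)}$. Then $\dim U_k=\min(k+1,n)$. Let $r(\lambda)$ be the number of distinct entries of $\lambda$.

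**Theorem A.** For $1\le b\le\min(k+1,n)$,
$$\Lambda^bS^k\cong X_{((k+1-b)^b,\,0^{n-b})}\oplus(\text{negligible}).$$

Thus every $V_\lambda$ with $r(\lambda)=2$ is a Berezin twist of an exterior power of some $U_k$. The next theorem shows that these are the only relations missing from (1).

**Theorem B.**

1. Every $V_\lambda$ is irreducible under $G_n$, so there are no exceptional weights. Moreover, $V_\lambda\cong V_\mu$ as $G_n$-modules if and only if $\mu$ is a translate of $\lambda$.
2. The natural map is an isomorphism
$$G_n\ \cong\ \prod_{k\ge1}SL(U_k)\ \times\prod_{\{\lambda:\ r(\lambda)\ge3\}/\sim}\mathrm{Cl}(V_\lambda).$$
3. $G_n$ is the common kernel in $H_n$ of the characters $B$ and $\det V_\lambda$ with $r(\lambda)\ge3$.

For $n\ge4$, we have $V_{(2,2,0,\dots,0)}\cong\Lambda^2U_3$. So two factors of (1), acting in dimensions $6$ and $4$, are not independent. For $n\ge5$ and $\lambda=(3,3,0,\dots,0)$, the group $G_\lambda$ is $SL_5$ acting on $\Lambda^2\mathbb C^5$, whereas (1) predicts $SL_{10}$. Hence **the conjecture is false for all $n\ge4$**, and [HW2, Theorem 1.8] needs the same correction.

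The proofs of Theorems A and B use no result of [HW2]. The next corollary uses one, which we quote and do not reprove: *each $\det V_\lambda$ is a power of $B$* [HW2, Theorem 1.2].

**Corollary C.** $H_n\cong G_n\rtimes\mathbb G_m$. In particular, $H_n$ is connected, and the Picard group of $\overline{\mathcal T}_n$ is generated by $B$.

By [HW3], the corresponding group for $GL(m|n)$, $m\ge n$, is $GL(m-n)\times H_n$. The results therefore carry over to all general linear supergroups.

### Method

Entova-Aizenbud, Serganova and Sherman [ESS2] build their Green correspondence on the transfer map of a splitting subgroup. We apply this transfer to an auxiliary group $GL(b|b)$ that is Howe dual to $GL(n|n)$. It then produces direct summands of tensor powers of $GL(n|n)$-modules.

Theorem B(1) uses the $\partial\bar\partial$-lemma argument of [DGMS] in a family. The induction on $n$ in §5 follows the strategy of [HW2].

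## 2. Transfer and Howe duality

Modules in this section are rational, but may be infinite-dimensional.

Let $\Gamma$ be a product of supergroups $GL(b_i|b_i)$. Let $\Gamma_0$ be its even subgroup, and $\gamma=\gamma_{-1}\oplus\gamma_0\oplus\gamma_1$ its Lie superalgebra with the usual grading. Let $e,f\in U(\gamma)$ be the products of bases of $\gamma_1$ and $\gamma_{-1}$, respectively.

For a $\Gamma$-module $M$, let $\Theta_\Gamma(M)$ be the span of the homogeneous $v\in M^\Gamma$ for which $\mathbb Cv\to M$ factors through an injective module.

**Lemma 2.1.** $\Theta_\Gamma(M)=ef\,M^{\Gamma_0}$.

*Proof.* Put $P=U(\gamma)\otimes_{U(\gamma_0)}\mathbb C$. The top exterior power of $\gamma_{\bar1}$ is trivial, so $P$ is also coinduced from the trivial $\Gamma_0$-module. Hence $P$ is injective and $\dim P^\Gamma=1$.

An invariant vector is killed by $\gamma_1$, so by PBW it lies in $e\Lambda(\gamma_{-1})\otimes1$. It has degree zero, so $P^\Gamma=\mathbb C\,ef\otimes1$. Every map from this line to an injective module extends to $P$. Since $\operatorname{Hom}_\Gamma(P,M)=M^{\Gamma_0}$, the lemma follows. ∎

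From now on, $\Gamma=GL(b|b)$ and $K=GL(1|1)^b$. The subgroup $K$ is *splitting*: the map $\mathbb C\to\operatorname{Ind}_K^\Gamma\mathbb C$ has a $\Gamma$-equivariant retraction $\pi$. See [SS] and [ESS2, §2.1].

**Lemma 2.2.** $\Theta_\Gamma(M)\subset\Theta_K(M)$. This inclusion has a retraction that commutes with all $\Gamma$-endomorphisms of $M$, even or odd.

*Proof.* By PBW, $P|_K$ is induced from $K_0$, hence injective. This gives the inclusion.

For $v\in M^K$, define its transfer $t(v)\in M^\Gamma$ as in [ESS2, §2.3], by the composite
$$\mathbb C\to\operatorname{Ind}\mathbb C\xrightarrow{\operatorname{Ind}v}\operatorname{Ind}M\cong M\otimes\operatorname{Ind}\mathbb C\xrightarrow{1\otimes\pi}M.$$
The map $t$ is natural in $M$ and is the identity on $M^\Gamma$. If $v$ factors through an injective $K$-module $J$, then $t(v)$ factors through $\operatorname{Ind}J$. This module is injective, because induction is right adjoint to an exact functor. So $t$ is the required retraction. ∎

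**Proposition 2.3.** Let $1\le b\le\min(k+1,n)$ and $c=k+1-b$. Up to parity, $X_{(c^b,0^{n-b})}$ is a direct summand of $(S^k)^{\otimes b}$.

*Proof.* Put $E=\mathbb C^{n|n}$ and $W=W_0\oplus W_1=\mathbb C^{b|b}$. Let $\mathcal A$ be the Weyl–Clifford algebra of $(E\otimes W)\oplus(E\otimes W)^*$. It acts irreducibly on the Fock space
$$F_b=\operatorname{Sym}(E\otimes W_0\ \oplus\ E^*\otimes W_1^*).$$
Symmetrized quadratic elements give a map $\mathfrak{gl}(E)\times\gamma\to\mathcal A$. By the first fundamental theorem of invariant theory for $GL(b|b)$, the algebra $\mathcal A^\Gamma$ is generated by the image of $\mathfrak{gl}(E)$ [CW, Chapters 4–5].

On $F_b$, the algebra $\mathfrak{gl}(E)\times\gamma_0$ acts by its natural action, shifted by half the supertrace on the space of generators. For $\gamma_0$ this shift vanishes, because $\operatorname{sdim}E=0$. For $\mathfrak{gl}(E)$ it is a character, which we subtract. Thus $F_b$ has commuting rational actions of $GL(n|n)$ and $\Gamma$, and $F_b=F_1^{\otimes b}$ as a $GL(n|n)\times K$-module.

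Choose generators of $F_b$, indexed by $1\le s\le n$ and $1\le i,j\le b$:

- even $u_{si}$ and odd $\xi_{si}$ in $E\otimes W_0$, of weights $\varepsilon_s$ and $\varepsilon_{n+s}$;
- odd $\theta_{sj}$ and even $w_{sj}$ in $E^*\otimes W_1^*$, of weights $-\varepsilon_s$ and $-\varepsilon_{n+s}$.

The standard bases of $\gamma_1$ and $\gamma_{-1}$ act by
$$\sum_s(\pm u_{si}\theta_{sj}\pm\xi_{si}w_{sj})\qquad\text{and}\qquad\sum_s(\pm\partial_{u_{si}}\partial_{\theta_{sj}}\pm\partial_{\xi_{si}}\partial_{w_{sj}}).\tag{2}$$
The signs will not matter.

Let $F_b(l)$ be the subspace on which $\Gamma_0$ acts by $\mathrm{Ber}^l$. By the Cauchy formula, it is the product of Schur functors $\mathbb S_{(l^b)}(E)\otimes\mathbb S_{(l^b)}(\Pi E^*)$. The operator $e$ raises $l$ by $b$, and $f$ lowers it by $b$. Define the finite-dimensional $GL(n|n)$-module
$$\Theta_b=\Theta_\Gamma(F_b\otimes\mathrm{Ber}^{-k-1})=ef\,F_b(k+1).$$

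*Step 1: $\Theta_b$ is simple or zero.* Let $0\ne v\in\Theta_b$ and $m\in F_b(k+1)$ be homogeneous. Choose $a\in\mathcal A$ with $av=m$. Since $\Gamma_0$ acts on $v$ and $m$ by the same character, averaging lets us take $a\in\mathcal A^{\Gamma_0}$.

By Lemma 2.1, $a'=\operatorname{ad}(ef)(a)$ lies in $\mathcal A^\Gamma$. Since $\gamma_{\pm1}v=0$, we have $a'v=ef(av)=efm$. So $v$ generates $\Theta_b$ over $\mathfrak{gl}(E)$.

*Step 2: the highest weight.* The module $\Theta_b$ is a subquotient of $F_b(c)$. All weights of $F_b(c)$ are at most
$$\mu=(c^b,0^{n-b}\mid0^{n-b},(-c)^b).$$
The $\mu$-weight space is spanned by
$$v_\mu=\det(u_{si})_{s\le b}^{\,c}\cdot\det(w_{sj})_{s>n-b}^{\,c}.$$
This is a nonzero polynomial in even variables, so it is not a zero divisor.

For any choice of signs, the product of the $b^2$ quadratic polynomials in (2) is nonzero. Indeed, setting $\xi=0$ and $u_{si}=\delta_{si}$ turns it into $\pm\prod_{i,j\le b}\theta_{ij}$. Hence $ev_\mu\ne0$.

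Give $F_b$ the positive definite Hermitian form for which differentiation is adjoint to multiplication. The adjoint $f^\dagger$ maps $F_b(c)$ to $F_b(k+1)$ and preserves $GL(n|n)$-weights. It is multiplication by a product of the kind just considered, so $f^\dagger v_\mu\ne0$. Therefore $ff^\dagger v_\mu$ is a nonzero multiple of $v_\mu$.

It follows that $0\ne ev_\mu\in\Theta_b$. So $\Theta_b\cong X_{(c^b,0^{n-b})}$ up to parity.

*Step 3: transfer.* In particular, $\Theta_1\cong S^k$ up to parity. Lemma 2.1 for $K$ gives
$$\Theta_K(F_b\otimes\mathrm{Ber}^{-k-1})=\Theta_1^{\otimes b}.$$
By Lemma 2.2, $\Theta_b$ is a $GL(n|n)$-equivariant direct summand of this module. ∎

## 3. Cup diagrams and the fibre functor

Encode $\lambda$ by the set $A=\{\lambda_i-i+1\}\subset\mathbb Z$, and write $X_A$ and $V_A$ accordingly. Working from right to left, join each $a\in A$ by a cup to the first larger integer that is neither in $A$ nor already used. We name a cup by its left endpoint.

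The number of innermost cups is $r(\lambda)$. Translating $\lambda$ translates the diagram, and duality reflects it [HW1]. For an outer cup $a$, put
$$\delta(A,a)=a+n-1-2\,\#\{a'\in A:a'<a\}.$$
This equals $\lambda_n$ for the first outer cup. From one outer cup to the next, it increases by the number of integers between them.

Use the block subgroup $GL(1|1)\times GL(n-1|n-1)$. In $\mathfrak{gl}(1|1)$, put $h=E_{11}$, $x=E_{12}$, $y=E_{21}$ and $z=[x,y]$. We need three known results.

**(F1)** [HW1, Theorem 16.1, with the grading described in the introduction there.] As a $GL(n-1|n-1)$-module,
$$H(X_A,x)\cong\bigoplus_{a\text{ outer}}X_{A\setminus a},$$
and $h$ acts on $X_{A\setminus a}$ by $\delta(A,a)$.

**(F2)** [ESS1, Theorem 1.4.] The restriction of $X_A$ to $\mathfrak{gl}(1|1)$ is a direct sum of one-dimensional and projective modules. The same then holds for every object of $\mathcal T_n$.

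**(F3)** [AK, §16; OS.] Let $\mathcal K$ be a $\mathbb C$-linear, idempotent complete, rigid symmetric monoidal category with a faithful tensor functor to finite-dimensional vector spaces. Then its quotient by negligible morphisms is semisimple. The quotient functor reflects isomorphisms and has a symmetric monoidal section.

### The functor $D$

For $M\in\mathcal T_n$, put $M^z=\ker z$ and
$$D(M)=(\ker x\cap\ker y)/xyM^z.$$
By (F2), $M^z$ is a sum of trivial and free $\Lambda(x,y)$-modules. Inspecting these two modules gives the following.

**(D1)** For every nonzero $u\in\langle x,y\rangle$, the natural map $D(M)\to H(M^z,u)$ is an isomorphism.

**(D2)** On $M^z$ we have $x(\ker y)\subset\operatorname{im}y$, and $\operatorname{im}y$ is $x$-acyclic. The same holds with $x$ and $y$ exchanged.

The maps in (D1) respect tensor products of representatives. Also $H(M^z,x)=H(M,x)$. So $D:\mathcal T_n\to\mathcal T_{n-1}$ is a tensor functor, given on simple modules by (F1).

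### The group $H_n$

The functor $\omega=D^n$ takes values in purely even vector spaces. It preserves traces, so the morphisms it kills are negligible.

Apply (F3) to $\mathcal K_n=\mathcal T_n/\ker\omega$, and choose a section $\sigma:\overline{\mathcal T}_n\to\mathcal K_n$. Then $H_n=\operatorname{Aut}^\otimes(\omega\sigma)$. Since $\sigma(\overline X_A)\cong X_A$ in $\mathcal K_n$, we may identify $V_A$ with $\omega(X_A)$. This has two consequences.

First, a *tensor grading* of $\omega$, meaning a natural $\mathbb Z$-grading compatible with tensor products, gives a cocharacter of $H_n^0$. This cocharacter induces the given grading on each $V_A$.

Second, the composite $\overline{\mathcal T}_n\to\mathcal K_n\to\mathcal K_{n-1}\to\overline{\mathcal T}_{n-1}$ gives a homomorphism $H_{n-1}\to H_n$, up to conjugacy. It maps $G_{n-1}$ into $G_n$, and
$$V_A|_{H_{n-1}}\cong\bigoplus_{a\text{ outer}}V_{A\setminus a}.\tag{3}$$

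### Weights

The $n$ successive $h$-gradings give a homomorphism $T=\mathbb G_m^n\to H_n^0$. Call an ordering $(a_1,\dots,a_n)$ of $A$ *admissible* if every cup precedes the cups inside it. By (F1), $V_A$ has a basis indexed by admissible orderings, with $T$-weights
$$p_t=a_t+n-t-2\,\#\{s>t:a_s<a_t\}.\tag{4}$$
The *height* of this weight is
$$\textstyle\sum_tp_t=\sum_i\lambda_i-2\cdot(\text{number of inversions}).\tag{5}$$

These weights are distinct. To see this, note that an outer cup $a$ of $A$ lies neither on nor under a cup of $A\setminus a$. On such integers, the function $j\mapsto j-2\#\{a'\in A\setminus a:a'<j\}$ is strictly increasing. So $A\setminus a$ and $\delta(A,a)$ determine $a$. Hence the weight determines $a_n,a_{n-1},\dots,a_1$ in turn.

For $S^k$ we have $A=\{k,-1,\dots,1-n\}$. The negative elements are nested, and $k$ can precede at most $\min(k,n-1)$ of them. Thus $U_k$ has dimension $m=\min(k+1,n)$, and its weights have heights
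$$k,\ k-2,\ \dots,\ k-2(m-1).\tag{6}$$

## 4. Proof of Theorem B(1)

Use subscripts $1,2$ for the two copies of $GL(1|1)$ in $GL(1|1)^2\times GL(n-2|n-2)$.

Let $a<a'$ be outer cups of $A$. Let $Q$ be the multiplicity space of $X_{A\setminus\{a,a'\}}$ in $D_2D_1X_A$. It has a basis $v,v'$, corresponding to removing $a$ first or $a'$ first.

**Proposition 4.1.** The functor $D_2D_1:\mathcal T_n\to\mathcal T_{n-2}$ has a tensor grading for which $\mathbb Cv$ and $\mathbb Cv'$ are not both homogeneous.

*Proof.* For $M\in\mathcal T_n$, put $C=M^{z_1}\cap M^{z_2}$. For $u=\alpha x_2+\beta y_2\ne0$, the operator $d=x_1+u$ is a differential on $C$. By (D2), inclusion and projection give chain maps
$$\begin{aligned}
(C,d)&\leftarrow(\ker y_1,d)\to(H(C,y_1),u),\\
(C,d)&\leftarrow(\ker y_2,d)\to(H(C,y_2),x_1)\qquad(\alpha\ne0),\\
(C,d)&\leftarrow(\ker x_2,d)\to(H(C,x_2),x_1)\qquad(\beta\ne0).
\end{aligned}$$

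*All these maps are quasi-isomorphisms.* In the first row, the cokernel of the inclusion and the kernel of the projection are both $\operatorname{im}y_1$, up to parity and sign. By (D2), this space has a contracting homotopy $\eta$ for $x_1$, of $h_1$-degree $-1$. The null-homotopic map $[d,\eta]=1+[u,\eta]$ is invertible, since $[u,\eta]$ lowers the $h_1$-degree. So $\operatorname{im}y_1$ is $d$-acyclic.

In the second row, filter by the subcomplexes of $h_1$-degree at least $p$. On the graded pieces of $\operatorname{im}y_2$ the differential is $\alpha x_2$, which is acyclic by (D2). So both maps are quasi-isomorphisms, also on each step of the filtration. The third row is treated in the same way.

*The resulting gradings.* By (D1), the first row identifies $H(C,d)$ with $D_2D_1M$. Each of the other rows identifies it with $D_1D_2M$. On each of the charts $\alpha\ne0$ and $\beta\ne0$, we obtain isomorphisms
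$$c_u:D_2D_1M\to D_1D_2M.$$
All the maps used are natural, $GL(n-2|n-2)$-equivariant, and compatible with tensor products of representatives. Hence $c_u$ is an isomorphism of tensor functors. Pulling back the $h_1$-grading of $D_1D_2$ along $c_u$ gives a tensor grading of $D_2D_1$.

On each chart, the cohomology spaces have constant dimension and so form vector bundles. Therefore $c_u$ depends regularly on $u$.

The two charts may give different gradings on their overlap, but they give the same decreasing filtration. Indeed, in either chart, the part of degree at least $p$ corresponds to the image of $H(C^{\ge p},d)\to H(C,d)$.

*The filtration on $Q$.* Put $\delta=\delta(A,a)$ and $\delta'=\delta(A,a')$, so that $\delta\le\delta'$. By (4), the $(h_1,h_2)$-weights of $v$ and $v'$ are
$$(\delta,\delta'+1)\quad\text{and}\quad(\delta',\delta-1).$$
A permutation matrix interchanges the two copies of $GL(1|1)$. So the corresponding multiplicity space in $D_1D_2X_A$ has weights
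$$(\delta'+1,\delta)\quad\text{and}\quad(\delta-1,\delta').$$

Each pulled-back grading therefore splits $Q$ into two lines of different degrees. Let $\ell(u)$ be the line of the higher degree $\delta'+1$. It is determined by the filtration, so it defines a morphism
$$\ell:\mathbb C^2\setminus\{0\}\to\mathbb P(Q).$$

For $u=x_2$, all the complexes and maps are graded by $h_1+h_2$. Comparing weights gives $\ell(x_2)=\mathbb Cv$. For $u=y_2$, they are graded by $h_1-h_2$, and comparing weights gives $\ell(y_2)=\mathbb Cv'$.

Since $\mathbb C^2\setminus\{0\}$ is connected, $\ell$ takes a third value. The grading at such a point has the required property. ∎

**Irreducibility.** The $T$-weights of $V_A$ are distinct. So each irreducible $H_n^0$-summand is spanned by some of the basis vectors of §3.

Suppose two admissible orderings differ by interchanging positions $t$ and $t+1$. Then $a_t$ and $a_{t+1}$ are both outer cups of $A\setminus\{a_1,\dots,a_{t-1}\}$. Take the grading of Proposition 4.1 for this set. Precompose it with $D^{t-1}$ and postcompose it with $D^{n-t-1}$.

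The result is a tensor grading of $\omega$, hence a cocharacter of $H_n^0$. By naturality, it preserves the plane spanned by the two basis vectors. It does not preserve both of their lines. So the two vectors lie in the same irreducible summand.

Any two linear extensions of a finite poset are connected by such adjacent interchanges. Hence $V_A$ is irreducible under $H_n^0$. The image of $H_n^0$ is connected reductive, with centre acting by scalars, so $V_A$ is also irreducible under $G_n$.

**Distinguishing the modules.** Suppose $V_\lambda\cong V_\mu$ as $G_n$-modules. By Schur's lemma, they differ by a character of $H_n^0$. So their sets of $T$-weights differ by a vector in $\mathbb Z^n$.

By (4) and (5), the increasing ordering gives the unique weight of maximal height in $V_\lambda$, namely $p=(\lambda_n,\dots,\lambda_1)$. Put $g_t=p_{t+1}-p_t$.

The weights of height two less come from orderings with one inversion. Interchanging positions $t$ and $t+1$ is admissible exactly when $g_t>0$. It changes the weight by
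$$(0,\dots,0,\ g_t-1,\ -g_t-1,\ 0,\dots,0),$$
with the negative entry in position $t+1$. These differences determine all the $g_t$. So $\mu$ is a translate of $\lambda$. The converse is clear, and Theorem B(1) is proved. ∎

## 5. Determination of the groups

Let $\mathfrak g_\lambda=\operatorname{Lie}G_\lambda$. It is semisimple and acts irreducibly on $V_\lambda$. By Theorem B(1), it preserves a nonzero bilinear form exactly when $\lambda$ is self-dual.

We use a theorem of Kostant [Ka, Theorem 1.2]: an irreducible semisimple subalgebra of $\mathfrak{gl}(V)$ containing $\operatorname{diag}(1,0,\dots,0,-1)$ is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. Consequently,
$$\operatorname{diag}(1,0,\dots,0,-1)\in\mathfrak g_\lambda\ \text{ in some basis}\quad\Longrightarrow\quad G_\lambda=\mathrm{Cl}(V_\lambda).\tag{7}$$

We prove Theorems A and B(2) together, by induction on $n\ge2$.

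### Step 1. The image of $G_n$ on $U_k$ is $SL(U_k)$

For $n=2$, this follows from irreducibility, since $\dim U_k=2$.

Let $n\ge3$, and let $U_k'$ be the corresponding module for $n-1$. If $k\le n-2$, the restriction (3) of $U_k$ is $U_k'$, and induction applies.

If $k\ge n-1$, the restriction is the sum of $U_k'$ and a line. By induction, (7) applies. The diagram consists of two nests of different sizes, $n-1$ and $1$, so the weight is not self-dual. Hence the image is $SL(U_k)$.

### Step 2. Proof of Theorem A

Put $\lambda=((k+1-b)^b,0^{n-b})$. Objects of $\mathcal T_n$ have nonnegative superdimension, so no parity shift occurs in Proposition 2.3. Thus $V_\lambda$ is an irreducible summand of $U_k^{\otimes b}$. By Step 1, $V_\lambda\cong\mathbb S_\nu(U_k)$ for some partition $\nu$ of $b$.

Comparing maximal heights by (5) and (6) gives
$$b(k+1-b)=bk-2\sum_i(i-1)\nu_i.$$
So $\sum_i(i-1)\nu_i=\binom b2$. This is the maximum over partitions of $b$, and it is attained only at $\nu=(1^b)$. Hence $V_\lambda\cong\Lambda^bU_k$, which is Theorem A.

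### Step 3. If $r(\lambda)\ge3$, then $G_\lambda=\mathrm{Cl}(V_\lambda)$

We begin with two observations.

(i) If a diagram has at least three innermost cups, its module has dimension at least $6$. Indeed, three such cups can be removed last, in any order.

(ii) Suppose $a<a'$ are outer cups and $A\setminus a$ is a translate of $A\setminus a'$. Then $a=\min A$, $a'=\max A$, and $A$ is an arithmetic progression of step at least $2$. Indeed, the translation is nonzero, so the two sets have different minima and different maxima. The translation then takes each element of $A\setminus a'$ to the next element of $A$. Step $1$ would give only one outer cup.

We claim that some factor of $G_{n-1}$ acts on $V_A$ in one of two ways.

- **(a)** It is $SL(W)$, $SO(W)$ or $Sp(W)$, acting as $W\oplus(\text{trivial})$.
- **(b)** It is $SL(W)$ with $\dim W\ge6$, acting as $W\oplus W^*\oplus(\text{trivial})$.

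Suppose $n=3$. The diagram consists of three unnested cups. A two-element set with difference $k+1\ge2$ corresponds to a twist of $S^k$. Removing the middle element of $A$ gives a larger difference than either other removal. So (a) holds, with $\dim W=2$.

Suppose $n\ge4$. If some outer cup is not innermost, let $a$ be such a cup. Otherwise let $a$ be any cup except the first and the last. Then $A'=A\setminus a$ has at least three innermost cups. By (ii), no other set occurring in (3) is a translate of $A'$.

At most one other set occurring in (3) is a translate of the dual of $A'$. If there were two, they would be translates of each other. By (ii) they would be arithmetic progressions, hence self-dual, hence translates of $A'$. This is impossible. For the same reason, if one such set exists, then $A'$ is not self-dual.

Put $W=V_{A'}$. By Theorems A and B(2) for $n-1$, the factor $\mathrm{Cl}(W)$ acts trivially on every constituent of (3) not equivalent to $A'$. This proves the claim.

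In case (a), (7) applies at once.

In case (b), let $\zeta\in\mathfrak{gl}(V_A)$ act by $1$, $-1$ and $0$ on $W$, $W^*$ and the trivial part. The eigenvalues of $\operatorname{ad}\zeta$ lie in $\{-2,\dots,2\}$. The centre of $SL(W)$ has order at least $6$, so it acts on these eigenspaces by distinct characters. It normalizes $\mathfrak g_\lambda$, and therefore so does $\zeta$.

All derivations of $\mathfrak g_\lambda$ are inner, so Schur's lemma gives $\zeta\in\mathfrak g_\lambda+\mathbb C\cdot1$. Since $\operatorname{tr}\zeta=0$, we get $\zeta\in\mathfrak g_\lambda$. Thus $\mathfrak g_\lambda$ contains $\mathfrak{gl}(W)$ acting on $W\oplus W^*$. A rank one projector of $W$ acts as $\operatorname{diag}(1,0,\dots,0,-1)$, and (7) applies.

### Step 4. If $r(\lambda)\ge3$, then $G_\lambda$ is not $SO_6$ or $SO_8$

While the diagram has a unique outer cup, remove it. This does not change $\dim V_\lambda$. We reach a diagram with $q\ge2$ outer cups, containing $n_1,\dots,n_q$ cups each, counting the outer cup itself. The dimension is
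$$\frac{(n_1+\dots+n_q)!}{n_1!\cdots n_q!}$$
times the product of the numbers of admissible orderings of the $q$ pieces.

If $q\ge3$, the dimension is at least $12$ unless the sizes are $(1,1,1)$. In that case it is $6$. By the case $n=3$ of Step 3, $\mathfrak g_\lambda$ then contains a matrix of rank one. So it is not orthogonal.

If $q=2$, one piece has at least two innermost cups. That piece has size at least $3$ and at least two admissible orderings. The dimension is therefore at least $10$, unless the sizes are $3$ and $1$. In that case the diagram is not symmetric, so $G_\lambda=SL_8$.

### Step 5. Independence of the factors

Let $\Sigma$ consist of the weights $(k,0,\dots,0)$ with $k\ge1$, together with representatives of the classes with $r(\lambda)\ge3$. These weights are pairwise inequivalent. Indeed, equivalence preserves $r$, the dimension and the width of the diagram, and the last two determine $k$.

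By Steps 1, 3 and 4 and observation (i), each $\mathfrak g_\lambda$ with $\lambda\in\Sigma$ is one of
$$\mathfrak{sl}_N\ (N\ge2),\qquad\mathfrak{sp}_N\ (N\ge6),\qquad\mathfrak{so}_N\ (N\ge7,\ N\ne8),$$
in its standard representation. These algebras are simple and pairwise nonisomorphic. Their automorphisms take the standard representation to itself or to its dual.

Let $\Sigma'\subset\Sigma$ be finite, and let $\mathfrak h$ be the Lie algebra of the image of $G_n$ in $\prod_{\lambda\in\Sigma'}G_\lambda$. It is semisimple. Each projection $\mathfrak h\to\mathfrak g_\lambda$ is nonzero on exactly one simple ideal.

If distinct $\lambda,\mu\in\Sigma'$ gave the same ideal, then $V_\mu$ would be isomorphic to $V_\lambda$ or $V_\lambda^*$ as a $G_n$-module. This contradicts Theorem B(1). Hence $G_n$ surjects onto every finite product $\prod_{\lambda\in\Sigma'}G_\lambda$.

By Theorem A, $\operatorname{Rep}H_n$ is generated by $B$ and the $V_\lambda$ with $\lambda\in\Sigma$. Since $G_n$ acts trivially on $B$, the map $G_n\to\prod_{\lambda\in\Sigma}G_\lambda$ is a closed embedding. It is therefore an isomorphism. This proves Theorem B(2) and completes the induction. ∎

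### Proof of Theorem B(3) and Corollary C

Let $N$ be the common kernel in Theorem B(3). It contains $G_n$ and acts faithfully on the family $(V_\lambda)_{\lambda\in\Sigma}$.

By Theorem A with $b=\min(k+1,n)$, each $\det U_k$ is a power of $B$. So $N$ acts with determinant one on every member of this family. It also preserves every pairing $V_\lambda\otimes V_\lambda\to B^t$. Thus $N$ embeds in $\prod_{\lambda\in\Sigma}G_\lambda$, and Theorem B(2) gives $N=G_n$.

The determinant theorem [HW2, Theorem 1.2] now gives $G_n=\ker(B:H_n\to\mathbb G_m)$. By (4), the first factor of $T$ acts on $B$ with weight $1$, so this character has a section. Hence $H_n\cong G_n\rtimes\mathbb G_m$. The group $G_n$ is connected and has no nontrivial characters, which gives the remaining assertions of Corollary C. ∎
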